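# A linear bound for the stabilization of hyperelliptic Lefschetz fibrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Endo and Kamada determined when two hyperelliptic Lefschetz fibrations of genus $g$ become isomorphic after sufficiently many fiber sums with a standard fibration. We prove that $C_g(n+h)$ fiber sums always suffice. Here $n$ is the number of singular fibers, $h$ is the genus of the base, and $C_g$ depends only on $g$. Reducible and negative singular fibers are allowed.

## 1. Introduction

Fix $g\ge2$. Let $\mathcal H_g$ be the hyperelliptic mapping class group, with standard generators $\zeta_1,\dots,\zeta_{2g+1}$ and hyperelliptic involution $\iota$. A *fibration* is a possibly achiral hyperelliptic Lefschetz fibration of genus $g$ over a closed connected oriented surface, as in [EK]. We write $\cong$ for $\mathcal H$-isomorphism. The *type* of a singular fiber consists of its sign and the topological type of its vanishing cycle.

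Let $f_0$ be the fibration over $S^2$ with Hurwitz system
$$(\zeta_1,\dots,\zeta_{2g+1},\zeta_{2g+1},\dots,\zeta_1)^2 .$$
It has $8g+4$ singular fibers. For odd $g$, let $w(f)\in\mathbb Z/2$ be the Dirac braid invariant of [EK]. For even $g$, put $w=0$. This invariant is additive under fiber sum, and $w(f_0)=0$.

### Previous results

**Theorem EK** ([EK, Theorem 5.6]). *Two fibrations $f,f'$ over the same base satisfy $f\#Nf_0\cong f'\#Nf_0$ for some $N$ if and only if they have the same number of singular fibers of each type and $w(f)=w(f')$.*

Related stable classifications are due to Auroux [A1, A2], Kharlamov–Kulikov [KK], and Endo–Hasegawa–Kamada–Tanaka [EHKT].

The proof of Theorem EK takes $N$ larger than the numbers of edges in charts for $f$ and $f'$. These numbers cannot be bounded in terms of $g,n,h$, since there can be infinitely many fibrations with given $g,n,h$ [OS]. To my knowledge, uniform bounds were available only in two situations.

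* **Chiral fibrations of genus two over $S^2$.** Siebert and Tian's holomorphicity theorem [ST] gives $N=1$ when all fibers are irreducible. Combining it with [A1, Lemma 13], one can extract a bound linear in the number of reducible fibers.
* **Particular families.** For example, $N=1$ suffices for differently twisted fiber sums of the same summands [EK, Remark 6.5].

### New results

**Theorem 1.** *For every $g\ge2$ there is a constant $C_g$ with the following property. Let $f,f'$ be fibrations over the same surface of genus $h$, each with $n$ singular fibers. If they have the same number of singular fibers of each type and $w(f)=w(f')$, then*
$$f\#Nf_0\cong f'\#Nf_0\qquad\text{for every }N\ge C_g\,(n+h).$$

Outside the cases above, even the existence of a bound depending only on $g,n,h$ appears to be new. In particular, I know of no earlier such bound for chiral irreducible fibrations over $S^2$ in any genus $g\ge3$.

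For $g=2$ the theorem covers all Lefschetz fibrations. For $n=0$ it shows that a hyperelliptic surface bundle with $w=0$ and the product bundle become isomorphic after $O(h)$ stabilizations.

I do not compute $C_g$. The question in [EK, Remark 6.5] of whether $N=1$ always suffices is not settled here.

### Method

We describe monodromy by a variant of Kamada's charts [K], in which an edge may carry an arbitrarily long mapping class supported in a subsurface. We make the subsurfaces smaller in a bounded number of stages. Throughout, the number of vertices other than certain crossings stays linear in $n+h$. The crossings may be very numerous, but removing them costs nothing.

Each stage uses the curve graph machinery of Masur–Minsky [MM1, MM2], a theorem of Maher [M], and an isoperimetric inequality that is linear in the genus (§3). Arenas and Wise [AW] proved a related inequality for surfaces of fixed topological type in hyperbolic groups. Our proof uses Kirkpatrick's device of deleting an independent set of vertices of small degree [Ki].

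Standard facts about mapping class groups can be found in [FM].

## 2. Systems and diagrams

Let $G$ be a group and $B$ a closed connected oriented surface of genus $h$. A *$G$-system* is a finite set of *singular points* in $B$ together with a flat $G$-bundle on its complement. Systems are taken up to bundle isomorphism and isotopy of $B$. The *trivial system* has no singular points and trivial monodromy. After choosing arcs and a trivialization at a base point, the part of a system inside a disc is described by a tuple of local monodromies.

Let $F=F^{-1}$ be a finite subset of $G$ containing $1$. An *$F$-system* is a system whose local monodromies are conjugate into $F$. An *$F$-move* is one of the following replacements in a disc, for some choice of arcs and trivialization:
$$(x,y)\leftrightarrow(xy)\quad\text{with }x,y,xy\in F,\qquad\qquad (1)\leftrightarrow(\,).$$

Most of the paper is devoted to the following result.

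**Theorem 2.** *Let $G$ be the mapping class group of a sphere with $m\ge6$ punctures. For every finite $F_0\subset G$ there are a finite $F\supset F_0$ and a constant $C$ with the following property. Every $F_0$-system with $n$ singular points on a surface of genus $h$ can be turned into the trivial system by $F$-moves, with at most $C(n+h)$ singular points present at any time.*

The number of moves is not restricted.

A *diagram* is a finite graph in $B$ with cooriented edges labelled by elements of $G$. Reversing a coorientation inverts the label. Certain univalent vertices are designated as singular points, and around every other vertex the product of the labels is $1$. Reading labels along transverse paths defines a system.

At a four-valent vertex reading $xyx'^{-1}y^{-1}$, we say that the strand labelled $x,x'$ *passes under* the strand labelled $y$. We use two observations.

**(D1)** Suppose $x$ is conjugate into $F$. Cutting an edge labelled $x$ creates two singular points and is achieved by $F$-moves. The same holds for inserting an isolated edge labelled $x$. In both cases the moves are $(\,)\to(1)\to(x,x^{-1})$.

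**(D2)** Extending or retracting a strand that ends at a singular point, so that its end passes under another edge, does not change the system. It is an isotopy of that singular point.

## 3. An isoperimetric inequality

Let a group $E$ act coboundedly by isometries on a connected Gromov hyperbolic graph. Fix a vertex $o$ and put $|e|=d(o,eo)$. Let $\mathcal B\subset E$ be closed under conjugation and inversion. We assume:

**(A)** For every $R$ there is $M(R)$ such that, whenever $|a|\le R$ and $|t^{-1}at|\le R$, we have $|bt|\le M(R)$ for some $b$ in the subgroup generated by $a$ and the elements of $\mathcal B$ that commute with $a$.

Let $P$ be a compact connected oriented surface with nonempty boundary. Let $V\subset\partial P$ be a finite set meeting every boundary component, and put
$$\gamma=\operatorname{genus}(P)+|V|.$$
The set $V$ divides $\partial P$ into *boundary edges*. A *holonomy* is a groupoid homomorphism $\rho:\pi_1(P,V)\to E$, or equivalently a flat bundle trivialized over $V$.

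A *$\mathcal B$-twist* cuts this bundle along an interior simple closed curve and reglues it by an element of $\mathcal B$ that commutes with the holonomy of the curve. It does not change the values of $\rho$ on boundary edges.

A *labelled decomposition* is a cell structure on $P$ whose boundary vertices are the points of $V$ and whose faces have at most three sides. Its oriented edges are labelled in $E$, with product $1$ around each face. Loops and multiple edges are allowed. A labelled decomposition determines a holonomy. Its *mesh* is the largest length $|e|$ of a label.

**Proposition 3.** *Assume (A). For every $R_0$ there are $R$ and $C$, independent of $(P,V)$, with the following property. Any holonomy whose boundary edges have length at most $R_0$ can be changed by finitely many $\mathcal B$-twists into the holonomy of a labelled decomposition with mesh at most $R$ and at most $C\gamma$ edges.*

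*Proof.* We may assume that $P$ is not a disc with $|V|\le2$. Let $\delta$ be a constant for the four-point hyperbolicity condition. We use four operations.

**Chords.** Consider a closed polygon in the graph with sides of length at most $\mu$. By the four-point condition, the two neighbors of a vertex farthest from $o$ are at distance at most $\mu+2\delta$ from each other. Repeating this, we can triangulate a labelled face with between $3$ and $11$ sides, all of length at most $\mu$, by diagonals of length at most $\mu+16\delta$.

**Cleaning.** If a loop edge at an interior vertex bounds a disc, delete everything inside that disc. If a face has one or two sides, delete an interior edge on its boundary. Such an edge exists and has a different face on its other side, because $P$ is neither closed nor one of the excluded discs. The merged face has at most three sides.

Repeating these steps yields a triangulation in which no loop at an interior vertex bounds a disc. Neither the mesh nor the number of vertices increases. By Euler's formula,
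$$\text{a triangulation with $v$ vertices has at most $3v+6\gamma$ edges.}\tag{1}$$

**Halving.** By coboundedness, each label $e$ is a product of two elements of length at most $|e|/2+O(1)$. Subdivide every interior edge of a triangulation accordingly, and add chords. Suppose the old mesh is at most $\nu$ and the boundary edges have length at most $\mu$. Then the new mesh is at most
$$\max(\mu,\nu/2)+c,$$
where $c\ge\max(1,16\delta)$ is a constant. By (1), there are now at most $4v+6\gamma$ vertices. If $\mu\ge4c$, repeated halving reaches mesh at most $\mu+c$ in a number of steps bounded in terms of $\nu$.

**Thinning.** Suppose a decomposition has $v$ vertices and mesh at most $\mu$, where $\mu\ge4c$. We claim that, after $\mathcal B$-twists, there is one with mesh at most $\mu+2c$ and with at most $\frac{23}{24}v+O_\mu(\gamma)$ vertices.

First clean the decomposition. Choose one loop edge at each interior vertex that has one. These loops are disjoint and not null-homotopic, so they lie in at most $3\gamma$ isotopy classes. In a class containing more than one loop, the two outermost loops bound an annulus containing the others. Annuli from different classes are disjoint.

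Delete everything inside such an annulus, and join its two boundary vertices by an edge labelled with its holonomy $t$. The two loops have labels $a$ and $t^{-1}at$, both of length at most $\mu$. Winding the new edge around the annulus replaces $t$ by $a^{\pm1}t$. A $\mathcal B$-twist along the core replaces $t$ by $bt$. By (A), we can therefore arrange that $|t|\le M(\mu)$.

Add a diagonal and halve repeatedly inside the annulus. This triangulates it with mesh at most $\mu+c$ and with $O_\mu(1)$ vertices.

After treating all the annuli, we have a triangulation with $v'\le v+O_\mu(\gamma)$ vertices. All but $O_\mu(\gamma)$ of them are interior and carry no loop. By (1), at most $v'/2+\gamma$ vertices have degree at least $12$. So we can greedily choose at least $v'/24-O_\mu(\gamma)$ pairwise nonadjacent interior vertices that carry no loop and have degree at most $11$.

The open stars of these vertices are disjoint open discs. Replace each star by a single face, and add chords where necessary. This proves the claim.

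**Conclusion.** Choose $p$ with $4(23/24)^p\le1/2$, and put
$$R_1=\max(R_0,(2p+4)c),\qquad R=R_1+c.$$
Repeated halving shows that $\rho$ has a decomposition of mesh at most $R$. Among all decompositions of mesh at most $R$, of all holonomies obtained from $\rho$ by $\mathcal B$-twists, take one with the least number $v$ of vertices.

Thin it $p$ times. The mesh is then at most $R+2pc\le2R_1$. Clean it and halve once. The result has mesh at most $R$ and at most $v/2+O(\gamma)$ vertices. Minimality gives $v=O(\gamma)$. Cleaning the minimal decomposition and applying (1) finishes the proof. ∎

## 4. Subsurfaces of a punctured sphere

Let $S$ be the sphere with $m\ge6$ punctures equally spaced on the equator, and let $G=\operatorname{Mod}(S)$, acting on the left. Let $\theta$ be the rotation through $2\pi/m$. Let $\sigma_i$, for $i\in\mathbb Z/m$, be the half twists between consecutive punctures.

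For a subsurface $W$, let $|W|$ be its number of punctures, and let $A(W)\le G$ be the group of classes supported in $W$. A *round disc* is a regular neighborhood of an equatorial arc. If $W$ is a round disc or $S$, then $A(W)$ is generated by the $\sigma_i$ supported in $W$. Inclusion and disjointness of subsurfaces are understood up to isotopy.

In §§4–5, "bounded" means bounded in terms of $m$ and of the bounds and finite sets in the hypotheses. Such bounds never depend on $n$, on $h$, or on the system.

### 4.1 Domains and ranks

A *domain* is a connected subsurface $Y$ with essential boundary curves that is either an annulus or satisfies $\xi(Y)\ge4$. Here $\xi$ counts punctures and boundary components. We include $S$ itself.

A nonannular domain $Y$ has at most one complementary disc with at least $m/2$ punctures. Call that disc *large*, and call the other complementary discs *small*. Let $Y^+$ be the union of $Y$ and its small discs. Either $Y^+=S$, in which case we call $Y$ *central*, or $Y^+$ is a disc with at most $m/2$ punctures. For an annulus, put $Y^+=Y$.

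The components of $S\setminus Y^+$ are the *outer discs* of $Y$. There are at most two. Define
$$E(Y)=A(Y^+)\cap\operatorname{Stab}(Y).$$
For an annulus, this group is generated by the Dehn twist $t_Y$.

Give annuli *rank* $1$. Give the other domains ranks $2,\dots,J$ according to the lexicographic order of $(|Y^+|,\xi(Y))$. Only $S$ has rank $J$.

We fix a finite set of *standard* domains as follows. From each $G$-orbit of central domains, take one representative. From every other orbit, take a representative whose outer discs are round, together with all its images under powers of $\theta$.

**Lemma 4.** *Let $Y$ and $Z$ be domains.*

*(a) If $Z\subsetneq Y$, or if $Z$ lies in a small disc of $Y$, then $\operatorname{rk}Z<\operatorname{rk}Y$ and $Z^+\subset Y^+$.*

*(b) If $Z$ lies in an outer disc $D$ of $Y$ and $\operatorname{rk}Z\le\operatorname{rk}Y$, then $Z^+\subset D$.*

*(c) If $Y,Y'$ are standard and $xY'=Y$, then $x=e\kappa\theta^i$. Here $e\in E(Y)$, $\theta^iY'=Y$, $0\le i<m$, and $\kappa=\prod_D\kappa_D$ with $\kappa_D\in A(D)$ for the outer discs $D$ of $Y$. If $Y$ is central, we can take $i=0$.*

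*(d) If $W$ is a round disc or $S$, and $Z^+\subset W$, then $Z=xZ_0$ with $x\in A(W)$, $Z_0$ standard, and $Z_0^+\subset W$.*

*Proof.* Parts (a) and (b) are clear for annular $Z$, so assume in those parts that $Z$ is nonannular.

(a) Suppose $Z\subsetneq Y$. Then $\xi(Z)<\xi(Y)$, and a large disc of $Y$ lies in a large disc of $Z$. If instead $Z$ lies in a small disc of $Y$, then so does $Z^+$, and hence $|Z^+|<|Y^+|$.

(b) The disc $Y^+$ lies in a complementary disc of $Z$. If that disc were small, we would have $|Z^+|>|Y^+|$. So it is the large disc.

(c) Choose $i$ with $\theta^iY'=Y$. The stabilizer of a disc $D$ is $A(D)A(S\setminus D)$. This gives the factorization unless $Y$ is an annulus whose sides are exchanged by $x\theta^{-i}$. In that case, change $i$ by $m/2$.

(d) This is clear if $W=S$. Otherwise, an element of $A(W)$ carries $Z^+$ to $Z_0^+$ for some standard $Z_0$ in the orbit of $Z$. This suffices if $Z$ is an annulus. If it is not, the description of disc stabilizers shows that the image of $Z$ differs from $Z_0$ by an element of $A(Z_0^+)$. ∎

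### 4.2 Projections

Let $\mathcal C(Y)$ be the curve graph of $Y$. It is the Farey graph when $\xi(Y)=4$. For an annulus it is the annular arc graph, a quasi-line on which $t_Y$ has translation length $1$. We use the following results of [MM1, MM2].

* The graph $\mathcal C(Y)$ is connected and hyperbolic.
* Pseudo-Anosov classes have stable translation length on $\mathcal C(Y)$ bounded below by a positive constant.
* *Bounded geodesic image:* if every vertex of a geodesic in $\mathcal C(Y)$ has nonempty projection to a domain $Z\subsetneq Y$, then the projection of the geodesic to $\mathcal C(Z)$ has uniformly bounded diameter.

Fix a finite filling collection $\mu_0$ of curves on $S$. Let $\|x\|_Z$ be the diameter of the projection of $\mu_0\cup x\mu_0$ to $\mathcal C(Z)$. Then
$$\|xy\|_Z\le\|x\|_Z+\|y\|_{x^{-1}Z},\qquad \|x^{-1}\|_Z=\|x\|_{xZ}.\tag{2}$$

We consider products $u_1\cdots u_l$ with factors of two kinds.

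* A factor may belong to a fixed finite subset of $G$. It then has rank $0$.
* A factor may be an element $u_i\in E(Y_i)$, where $Y_i$ is a specified member of a fixed finite set of domains. It then has rank $\operatorname{rk}Y_i$ and *position* $u_1\cdots u_{i-1}Y_i$.

The rank of a product is the largest rank of a factor.

**Lemma 5.**

*(a) For fixed $x$, the numbers $\|x\|_Z$ are bounded independently of $Z$. They are also uniformly bounded when $x$ is supported in a disc or annulus $W$, and $Z$ is disjoint from $W$ and is not an annulus parallel to $\partial W$.*

*(b) Let $x$ be a product of bounded length and rank at most $j$, and let $\operatorname{rk}Z\ge j$. If $Z$ is not the position of a factor, then $\|x\|_Z$ is bounded. If $Z$ is the position of exactly one factor $u\in E(Y)$, then $\|x\|_Z$ and $\|u\|_Y$ differ by a bounded amount.*

*(c) Fix a domain $Y$. Every $u\in A(Y)$ with $\|u\|_Y$ bounded is a product of boundedly many factors. Each factor lies in a fixed finite subset of $A(Y)$, or in $A(Z)$ for one of finitely many fixed domains $Z\subsetneq Y$.*

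*Proof.* (a) Projection distances are bounded in terms of intersection numbers, which gives the first statement.

For the second, $x$ acts trivially on $\mathcal C(Z)$ if $Z$ is nonannular. If $Z$ is an annulus, some curve crosses $Z$ and misses $W$, so $x$ fixes a vertex of $\mathcal C(Z)$. It also preserves algebraic intersection numbers of arcs. Up to bounded error, these numbers are additive and determine distance [MM2, §2]. Hence $x$ moves every vertex a uniformly bounded distance.

(b) By (2) and (a), it suffices to bound $\|u\|_Z$ when $Y$ is fixed, $u\in E(Y)$, $Z\ne Y$ and $\operatorname{rk}Z\ge\operatorname{rk}Y$.

Suppose $\partial Y$ has nonempty projection to $Z$. Both $\mu_0$ and $u\mu_0$ have bounded intersection with $\partial Y$, which gives the bound. Otherwise $Z$ is disjoint from $\partial Y$. By Lemma 4(a), it lies in an outer disc of $Y$. It is not an annulus parallel to the boundary of that disc, so (a) applies.

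(c) This is clear for an annulus. Otherwise $A(Y)$ acts on $\mathcal C(Y)$ with finitely many orbits of edges. An edge path of bounded length therefore expresses $u$ as a bounded product of elements of a finite set and of finitely many vertex stabilizers.

The stabilizer of a curve $\alpha$ has a finite index subgroup that is a product of commuting groups $A(Z)$. Here $Z$ runs over the annuli about $\alpha$ and $\partial Y$, and over the components of $Y\setminus\alpha$ that are domains. ∎

### 4.3 Words

A *letter* is one of the following.

| Letter | Rank | Support |
|---|---|---|
| $(Y,u)$, with $Y$ standard and $u\in E(Y)$ | $\operatorname{rk}Y$ | $Y^+$ |
| $\sigma_i^{\pm1}$ | $0$ | its twice-punctured round disc |
| $t_Y^{\pm1}$, with $Y$ a standard annulus | $0$ | $Y$ |
| $\theta^{\pm1}$ | $0$ | $S$ |

There are finitely many letters of rank $0$. Letters with disjoint supports commute. Conjugation by $\theta$ permutes the letters whose support is not $S$. A word in the letters is a product in the sense of §4.2. We write $\operatorname{Pos}_j(\mathbf w)$ for the set of positions of the rank $j$ letters of a word $\mathbf w$.

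**Lemma 6.** *Let $Y$ be a standard domain of rank $j$.*

*(a) Every $u\in E(Y)$ with $\|u\|_Y$ bounded is represented by a word of bounded length and rank less than $j$, with all letters supported in $Y^+$.*

*(b) Let $D$ be an outer disc of $Y$, let $\kappa\in A(D)$, and let $\mathcal U$ be a set of domains of rank $j$. Suppose $\|\kappa\|_Z$ is bounded over all domains $Z\subset D$ with $\operatorname{rk}Z\ge j$ and $Z\notin\mathcal U$. Then $\kappa$ is represented by a word $\mathbf k$ of bounded length and rank at most $j$, with all letters supported in $D$, such that $\operatorname{Pos}_j(\mathbf k)\subset\mathcal U$. The bound does not depend on $\mathcal U$.*

*Proof.* We first note how to convert products into words. Let $W$ be a round disc or $S$. A fixed element of $A(W)$ is a word in the half twists supported in $W$. If $Z$ is fixed and $Z^+\subset W$, then Lemma 4(d) writes any element of $E(Z)$ as $xu_0x^{-1}$. Here $x\in A(W)$ is fixed and $(Z_0,u_0)$ is a letter supported in $W$. This conversion preserves ranks and positions.

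(a) The annular case is clear. Otherwise, let $D_i$ be the small discs of $Y$. The group $A(Y)\prod_iA(D_i)$ has finite index in $E(Y)$. So $u=u'(\prod_iu_i)x$, with $u'\in A(Y)$, $u_i\in A(D_i)$, and $x$ in a finite subset of $E(Y)$.

By Lemma 5(a), $\|u'\|_Y$ is bounded, so Lemma 5(c) applies to $u'$. Each $D_i$ either is a domain or has two punctures. In the latter case its boundary twist generates a subgroup of index two in $A(D_i)$. Now apply Lemma 4(a) and convert the product into a word.

(b) Start with $\kappa\in A(D)$ as a single factor. If $|D|=2$, write it instead as a power of the boundary twist times at most one half twist.

For $i=J,J-1,\dots,j$ in turn, suppose $\kappa$ is a bounded product of elements of a finite subset of $A(D)$ and of groups $A(Z)$, for finitely many fixed $Z\subset D$ of rank at most $i$.

Suppose two rank $i$ factors $u_1\in A(Z_1)$ and $u_2\in A(Z_2)$ have the same position. The product $y$ of the factors between them then satisfies $yZ_2=Z_1$. Rewrite
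$$u_1\,y\,u_2=(u_1yu_2y^{-1})\,y,$$
treating the bracket as a single factor in $A(Z_1)$. This shortens the product. So we may assume that the rank $i$ factors have distinct positions.

By Lemma 5(b), each rank $i$ factor $u\in A(Z)$ whose position is not in $\mathcal U$ has $\|u\|_Z$ bounded. Replace it by factors of lower rank, using Lemma 5(c). The positions of the other factors do not change.

After the step $i=j$, convert the product into a word. Lemma 4(b) allows this conversion with $W=D$. ∎

### 4.4 Verification of condition (A)

We need two more published results.

* **Relative conjugacy bounds** [M, §3]. In the mapping class group of a sphere with at least five punctures, two conjugate elements that move a base vertex of the curve graph a bounded distance are conjugate by an element that moves it a bounded distance.
* **Centralizers** [RSY, Theorem 1.1]. The centralizer of every element of a mapping class group is finitely generated.

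**Lemma 7.** *For each standard $Y$, the action of $E(Y)$ on $\mathcal C(Y)$ satisfies (A) for some finite union $\mathcal B$ of conjugacy classes.*

*Proof.* For an annulus, take $\mathcal B=\{t_Y^{\pm1}\}$.

Otherwise, let $\hat Y$ be $Y$ with its boundary components turned into punctures. Let $Q\le\operatorname{Mod}(\hat Y)$ be the image of $E(Y)$, and write $a\mapsto\bar a$ for the quotient map. Its kernel centralizes $A(Y)$, so $Q$ acts on $A(Y)$. The image of $A(Y)$ has finite index in $\operatorname{Mod}(\hat Y)$. The kernel $T$ of $A(Y)\to Q$ is central in $A(Y)$ and is generated by boundary twists.

Suppose $|a|\le R$ and $|t^{-1}at|\le R$. Then $a$ moves both $o$ and $to$ a distance at most $R$.

*Case 1: $\bar a$ is pseudo-Anosov.* The $\langle a\rangle$-orbits of $o$ and $to$ are quasigeodesics with bounded constants, because translation lengths are bounded below. They lie at finite Hausdorff distance, hence at bounded Hausdorff distance by the Morse lemma. So $|a^it|$ is bounded for some $i$.

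*Case 2: $\bar a$ is reducible of infinite order.* A bounded power of $\bar a$ is pure. Hence a bounded power $\bar a^q$ preserves a proper domain $Z$ of $\hat Y$ and has translation length on $\mathcal C(Z)$ greater than the bounded geodesic image constant.

A geodesic from $o$ to $a^qo$ must then pass within distance $1$ of $\partial Z$. So $o$ is within distance $qR+1$ of $\partial Z$. The same holds for $to$. Hence $|t|$ is bounded.

*Case 3: $\bar a$ has finite order.* Fix representatives $a_0$ of the finitely many conjugacy classes of finite order elements of $Q$. We claim that
$$\bar a=va_0v^{-1},\qquad \bar t^{-1}\bar a\bar t=v'a_0v'^{-1}$$
for some representative $a_0$ and some $v,v'\in Q$ of bounded length.

For $\xi(Y)\ge5$, Maher's theorem gives the corresponding statement in $\operatorname{Mod}(\hat Y)$. For $\xi(Y)=4$, a finite order element either lies in the finite kernel of the action on the Farey graph, or rotates an edge or a triangle. In the second case every path from $o$ to its image meets that edge or triangle, which therefore lies at bounded distance from $o$. Edge and triangle stabilizers are finite, so the statement again holds in $\operatorname{Mod}(\hat Y)$. In both cases it passes to the finite index subgroup $Q$, by multiplying the conjugators on the right by elements of a fixed finite set.

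Let $A_0\le A(Y)$ be the subgroup fixed by $a_0$. There is an exact sequence
$$1\to T^{a_0}\to A_0\to(A(Y)/T)^{a_0}\to H^1(\langle a_0\rangle;T),$$
and its last group is finite. So the image of $A_0$ has finite index in the centralizer of $a_0$, and $A_0$ is finitely generated. Choose finite symmetric generating sets for the finitely many groups $A_0$, and let $\mathcal B$ consist of their conjugates in $E(Y)$.

The element $v^{-1}\bar tv'$ centralizes $a_0$. Write it as $\bar zx$, with $z\in A_0$ and $x$ in a fixed finite set. Lift $v$ to $\tilde v\in E(Y)$ and put $b=\tilde vz^{-1}\tilde v^{-1}$. Then $b$ is a product of elements of $\mathcal B$ that commute with $a$. Moreover $\bar b\bar t=vxv'^{-1}$ has bounded length. ∎

## 5. Proof of Theorem 2

Taking $F$ large enough, we first split each singular point into boundedly many points with monodromy conjugate to $\sigma_1^{\pm1}$. So we may assume that all $n$ singular points have this form. Put $k=n+h$. We may assume $k\ge1$.

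A *chart* is a diagram labelled by letters, with rank $0$ letters at the singular points, in which some four-valent vertices are designated as *crossings*. Crossings are of two kinds:

1. two letters with disjoint supports cross, and neither changes;
2. a letter whose support is not $S$ passes under $\theta^{\pm1}$ and is conjugated by it.

The other nonsingular vertices are *nodes*. A *strand* is a maximal path running straight through crossings. We require all strands to end at nodes or singular points. A closed strand can be given a bivalent node.

A chart is *controlled* if it has $O(k)$ nodes, each of bounded valence. It then has $O(k)$ strands. **The number of crossings is unrestricted.**

The given system has a controlled chart of rank at most $J$. To see this, write its monodromy relation as
$$\prod_{i=1}^h[a_i,b_i]\ \prod_{l=1}^n x_l\sigma_1^{\pm1}x_l^{-1}=1 .$$
This word labels a polygon with $4h+3n$ sides, which glues up to $B$ minus small discs around the singular points. Triangulate the polygon and take the dual graph. Extend the edges dual to the sides $\sigma_1^{\pm1}$ to the singular points. Regard every other label as a letter $(S,u)$.

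We now lower the rank one step at a time. Fix $j\ge1$. Call a node *pure* if all its letters have the form $(Y,\cdot)$ for a single domain $Y$ of rank $j$. Call it *tame* if each of its rank $j$ letters $(Y,u)$ has $\|u\|_Y$ bounded.

**Lemma 8.** *A word $W$ of bounded length and rank at most $j$ that represents $1$ is the boundary word of a chart in a disc with the following properties. The chart has rank at most $j$ and no singular points. It has boundedly many nodes, each of bounded valence and each pure or tame.*

*Proof.* We induct on $|\operatorname{Pos}_j(W)|$, proving the statement for all length bounds at once. If there are no rank $j$ letters, use a single node.

Otherwise fix $U\in\operatorname{Pos}_j(W)$. Suppose $U$ is the position of more than one letter. Take two consecutive occurrences, forming a subword
$$(Y,u_1)\ \mathbf w\ (Y',u_2).$$
Let $x$ be the value of $\mathbf w$ and put $\mathcal U=\operatorname{Pos}_j(\mathbf w)$. Then
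$$xY'=Y,\qquad Y\notin\mathcal U,\qquad |\mathcal U|<|\operatorname{Pos}_j(W)|.$$

Write $x=e\kappa\theta^i$ as in Lemma 4(c). If $Y$ is an annulus, move powers of $t_Y$ from each $\kappa_D$ into $e$, so that each $\|\kappa_D\|_Y$ is bounded.

By Lemma 5(b), $\|x\|_Z$ is bounded whenever $\operatorname{rk}Z\ge j$ and $Z\notin\mathcal U$. By (2), Lemma 5(a) and the normalization just made, two bounds follow. First, $\|e\|_Y$ is bounded. Second, $\|\kappa_D\|_Z$ is bounded for all such $Z\subset D$.

Lemma 6 now gives words of bounded length:

* a word $\mathbf e$ for $e$, of rank less than $j$;
* a word $\mathbf k$ for $\kappa$, of rank at most $j$, whose letters have supports disjoint from $Y^+$, with $\operatorname{Pos}_j(\mathbf k)\subset\mathcal U$.

The relation $\mathbf e\,\mathbf k\,\theta^i\,\mathbf w^{-1}$ has all its rank $j$ positions in $\mathcal U$, because $e$ fixes every domain disjoint from $Y^+$. By induction this relation bounds a chart of the required kind. Use that chart to replace $\mathbf w$ by $\mathbf e\,\mathbf k\,\theta^i$.

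Next move $u_2$ to the left, through $\theta^i$ and $\mathbf k$, using crossings. Replace $\mathbf e$ by the letter $(Y,e)$, using a tame node. Multiply the three adjacent letters with domain $Y$, using a pure node. The subword has become
$$(Y,\ u_1e\,\theta^iu_2\theta^{-i})\ \mathbf k\ \theta^i .$$
Elements of $E(Y)$ fix the positions in $\mathbf k$. So no new rank $j$ position has appeared in $W$, and $U$ occurs one time fewer.

After boundedly many such steps, $U$ is the position of exactly one letter $(Y,u)$, and the word still has bounded length. The word represents $1$, so $\|u\|_Y$ is bounded by Lemma 5(b). Using Lemma 6(a) and a tame node, replace this letter by a bounded word of lower rank. This removes $U$, and the induction hypothesis finishes the filling.

Only boundedly many crossings were used, so any closed strands require only boundedly many extra bivalent nodes. ∎

**Lemma 9.** *For $F$ large enough, a system with a controlled chart of rank at most $j$ can be changed by $F$-moves into one with a controlled chart of rank at most $j-1$. At most $n+2$ singular points are present at any time.*

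*Proof.* Apply Lemma 8 at every node. The chart remains controlled, and every node is now pure or tame. Treat a node that is both as pure.

**The band surface.** Thicken each pure node to a disc and each rank $j$ strand to a band. Where such a strand ends at a tame node, cut off its band just before the node. This gives an abstract oriented surface immersed in $B$. It overlaps itself and the rest of the chart only in small rectangles at crossings.

Let $P$ be a component of this surface. The domains of its letters are rotations $\theta^iY$ of one standard domain $Y$. Conjugating by $\theta^{-i}$ turns the labels into elements of $E(Y)$ that are constant along each band. This is unambiguous in each of the three cases:

* if $Y^+$ is a disc, then $i$ is determined modulo $m$;
* if $Y$ is an annulus, every choice of $i$ sends $t_{\theta^iY}$ to $t_Y$;
* if $Y$ is central, its strands have no crossings, and we take $i=0$.

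Let $V$ consist of the corners of the cut ends, together with one point on each boundary component that has no cut end. The labels define a holonomy $\rho:\pi_1(P,V)\to E(Y)$. Its values on the cut ends have bounded length, by tameness. Its values on the other boundary edges, which we call *sides*, equal $1$.

Conversely, every holonomy with these boundary values comes from a relabelling of the bands: label each band by the holonomy of a cross-cut.

There are $O(k)$ bands, so the sum of $\gamma$ over all components $P$ is $O(k)$. By Lemma 7, Proposition 3 applies to each component. We first carry out its twists and then insert its decomposition.

**Carrying out a twist.** Consider a twist by $b\in\mathcal B$ along a simple closed curve $\alpha\subset P$. Take $F$ to contain representatives of the finitely many classes in $\mathcal B$, for every standard $Y$. Arrange that $\alpha$ runs lengthwise through the crossing rectangles.

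By (D1), insert a short edge along the image of $\alpha$, labelled by the appropriate rotation of $b$. By (D2), extend it along the whole image of $\alpha$, passing under everything it meets.

Under the cores of the bands in its own sheet of $P$, the label is conjugated as prescribed by $\rho$. Under a $\theta$-strand, it is rotated together with the band. Every other strand that it meets, including earlier portions of itself, has a label supported away from the current $\theta^iY^+$. Such a strand leaves the label unchanged.

Since $b$ commutes with $\rho(\alpha)$, the label returns to its initial value. Join the two ends, using (D1).

Every loop in the complement of the singular points can be homotoped to meet the band surface only in cross-cuts away from the crossing rectangles. Hence the new diagram describes the same system as the chart whose bands are relabelled by the twisted holonomy. We have realized the twist using two temporary singular points.

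**Inserting the decomposition.** After the twists, each $P$ has a labelled decomposition of bounded mesh. Together these decompositions have $O(k)$ edges. By Lemma 6(a), represent each label by a bounded word of rank less than $j$ with letters supported in $Y^+$. Use the empty word on the sides.

Put a node in each face, and draw one strand across each edge for each letter of its word. This is a diagram in $P$ with the same holonomy. Isotope it so that its nodes avoid the crossing rectangles and its strands run lengthwise through them. Map it to $B$, conjugating its letters by the appropriate $\theta^i$. Use it in place of the rank $j$ strands and pure nodes. At each cut end, extend the new strands to the adjacent tame node.

The new letters are supported inside the supports of the letters they replace. So all new crossings are of the two permitted kinds. The holonomy of every cross-cut is unchanged, so the system is unchanged.

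We have added $O(k)$ nodes of bounded valence, and the valences of the tame nodes have grown by a bounded factor. The new chart is controlled and has rank at most $j-1$. ∎

**End of the proof of Theorem 2.** Apply Lemma 9 for $j=J,\dots,1$. We obtain a controlled chart whose letters all have rank $0$.

Cut every strand not labelled $\theta^{\pm1}$ once, using (D1). Such a strand passes under at each of its crossings, since a crossing of commuting letters is an undercrossing for either strand. By (D2), we can retract both halves to short stubs. This removes all crossings. Then cut and retract the $\theta$-strands. Altogether we have created $O(k)$ singular points.

The diagram is now a disjoint union of small stars, including isolated edges. Each star describes a tuple of boundedly many rank $0$ letters with product $1$. Take $F$ to contain all products of that many rank $0$ letters. Then the singular points of each star can be merged and erased by $F$-moves. What remains is the empty diagram, which describes the trivial system. ∎

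## 6. Proof of Theorem 1

A fibration determines an $\mathcal H_g$-system whose local monodromies are Dehn twists. Every such system arises in this way, and fibrations with the same system are $\mathcal H$-isomorphic [EK, Lemmas 2.5 and 2.6]. Over $S^2$ the converse also holds, because every orientation-preserving diffeomorphism of $S^2$ is isotopic to the identity. Singular fibers of the same type have conjugate monodromies in $\mathcal H_g$.

In this section all implied constants depend only on $g$.

### 6.1 Lifting to $\mathcal H_g$

**Lemma 10.** *Theorem 2 also holds for the group $\mathcal H_g$.*

*Proof.* Take $m=2g+2$, and use the Birman–Hilden central extension
$$1\to\langle\iota\rangle\to\mathcal H_g\xrightarrow{\ \pi\ }G\to1 .$$
Apply Theorem 2 to the projected system. We lift its $F$-moves to $\pi^{-1}(F)$-moves, keeping one spare singular point with monodromy in $\langle\iota\rangle$. Merging, splitting and insertion lift directly. When a point is erased downstairs, merge its lift with the spare point.

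At the end, the monodromy lies in the abelian group $\langle\iota\rangle$ and there is only one singular point. Its local monodromy is therefore trivial, and we erase it. The remaining system is a class in $H^1(B;\mathbb Z/2)$. If this class is nonzero, it is described by one simple closed curve labelled $\iota$. Cut that curve and delete the resulting edge, using (D1). ∎

### 6.2 Substitutions

Call a tuple or a fibration *positive* if all its local monodromies are conjugate to $\zeta_1$. Every element of $\mathcal H_g$ is the product of a positive tuple, because the relation defining $f_0$ expresses each $\zeta_i^{-1}$ as a positive word.

If tuples $\mathbf p$ and $\mathbf q$ have the same product, the *substitution* $\mathbf p\to\mathbf q$ replaces $\mathbf p$ by $\mathbf q$ in a disc, for some choice of arcs and trivialization.

**Proposition 11.** *There is a finite list of substitutions between positive tuples, closed under reversal, with the following property. Every positive fibration with $n$ singular fibers over a surface of genus $h$ can be turned into the product bundle by these substitutions, with $O(n+h)$ singular fibers present at any time.*

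*Proof.* Let $F$ be given by Lemma 10 for $F_0=\{1,\zeta_1^{\pm1}\}$. Choose a representative $x$ of each conjugacy class meeting $F$, and a positive tuple $\mathbf p(x)$ with product $x$. Take $\mathbf p(1)=(\,)$ and $\mathbf p(\zeta_1)=(\zeta_1)$.

An *expansion* of an $F$-system replaces each singular point by the tuple $\mathbf p(x)$, using a trivialization in which its monodromy is $x$.

Two such trivializations differ by an element of the centralizer of $x$. This centralizer is finitely generated, because modulo $\langle\iota\rangle$ it has index at most two in the centralizer of $\pi(x)$. Put the substitutions
$$\mathbf p(x)\leftrightarrow z\,\mathbf p(x)\,z^{-1}$$
in the list, for $z$ in a finite generating set of the centralizer. These substitutions connect any two expansions of the same system, without changing the number of singular fibers.

There are finitely many kinds of $F$-move. For each kind, choose expansions of its two sides and add the corresponding substitution to the list. The sequence of moves from Lemma 10 now gives the required sequence of substitutions. Expansion multiplies the number of singular points by a bounded factor. ∎

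### 6.3 From substitutions to fiber sums

Call a fibration over $S^2$ a *sphere*. Suppose $X$ has surjective monodromy and $s$ is a sphere. Then $X\#s$ depends only on the systems of $X$ and $s$. Indeed, moving the summand $s$ around a loop in the base of $X$ changes the gluing by the monodromy of that loop. Likewise $X^*=X\#f_0$ is well defined for every $X$ [EK, Remark 5.5], and it has surjective monodromy.

Suppose $X'$ is obtained from $X$ by a substitution $\mathbf p\to\mathbf q$. Choose a positive tuple $\mathbf r$ such that $\mathbf p\mathbf r$ has product $1$. Let $s$ and $s'$ be the spheres with tuples $\mathbf r\mathbf q$ and $\mathbf p\mathbf r$. Reading the tuple $\mathbf p\mathbf r\mathbf q$ in two ways gives
$$X^*\#s\cong X'^*\#s'.\tag{3}$$

A long sequence of substitutions would consume many spheres. We avoid this by converting the by-products $s'$ back into copies of $f_0$.

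For a positive fibration $X$, let $n(X)$ be its number of singular fibers. Let $[X]$ be the class of $(n(X),w(X))$ in the finite group
$$(\mathbb Z\oplus\mathbb Z/2)\big/\langle(8g+4,0)\rangle .$$
The classes of positive spheres form a submonoid of this finite group, hence a subgroup $\Lambda$. For each $\lambda\in\Lambda$, choose a positive sphere $r_\lambda$ of class $\lambda$. Take $r_0$ to be the product bundle.

**Step 1: positive fibrations.** Consider a substitution $X\to X'$ from the list of Proposition 11, with spheres $s,s'$ as in (3). Given $\lambda\in\Lambda$, put
$$\lambda''=\lambda-[s],\qquad\lambda'=\lambda''+[s'].$$
By Theorem EK, for all sufficiently large $N$ there are $N',N''\ge1$ such that
$$r_\lambda\#Nf_0\cong s\#r_{\lambda''}\#N''f_0,\qquad s'\#r_{\lambda''}\#N''f_0\cong r_{\lambda'}\#N'f_0 .$$
There are only finitely many substitutions in the list and finitely many classes $\lambda$. So a single threshold $N_*$ works for all of them. Combining this with (3) gives
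$$X^*\#r_\lambda\#Nf_0\cong X'^*\#r_{\lambda'}\#N'f_0\qquad\text{for }N\ge N_*.\tag{4}$$

Now let $f,f'$ be positive fibrations as in Theorem 1, with $k=n+h\ge1$. Proposition 11 connects them through the product bundle by a sequence
$$f=X_0,\ X_1,\ \dots,\ X_l=f'$$
with $n(X_i)=O(k)$ for every $i$.

Start with $X_0^*\#Nf_0$ and apply (4) repeatedly. At stage $i$ we have $X_i^*\#r_{\lambda_i}\#N_if_0$. Counting singular fibers gives
$$n(X_i)+n(r_{\lambda_i})+(8g+4)N_i=n+(8g+4)N .$$
So $N_i\ge N-O(k)$, independently of $i$ and $l$. For a suitable $N=O(k)$, every $N_i$ is at least $N_*$, and the process reaches $X_l$.

Since $f$ and $f'$ have the same $n$ and $w$, additivity gives $\lambda_l=0$ and then $N_l=N$. Hence $f\#(N+1)f_0\cong f'\#(N+1)f_0$.

**Step 2: arbitrary fibrations.** If $n=h=0$ there is nothing to prove, so assume $k\ge1$. For each type of singular fiber, fix a representative twist $x$ and a substitution from $(x)$ to a positive tuple. Apply these substitutions at all singular fibers of $f$ and $f'$. We obtain positive fibrations $\hat f$ and $\hat f'$ with the same number $O(n)$ of singular fibers.

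The same substitutions are used for $f$ and $f'$, with the same multiplicities. So (3) gives
$$f^*\#u\cong\hat f^*\#v,\qquad f'^*\#u\cong\hat f'^*\#v,\tag{5}$$
with the same $u$ and $v$ in both formulas. Moreover, $u$ is a sum of $n$ positive spheres from a fixed finite list.

By (5) and additivity, $w(\hat f)=w(\hat f')$. Step 1 therefore applies to $\hat f$ and $\hat f'$, and (5) yields
$$f^*\#u\#Nf_0\cong f'^*\#u\#Nf_0\qquad\text{for some }N=O(k).\tag{6}$$

For each sphere $s$ in the finite list, Theorem EK gives fixed positive integers $a_s,b_s$ with
$$s\#r_{-[s]}\#a_sf_0\cong b_sf_0 .$$
Add $r_{-[s]}\#a_sf_0$ to both sides of (6), once for each of the $n$ summands $s$ of $u$. This turns $u$ into $O(n)$ copies of $f_0$.

Hence $f\#Nf_0\cong f'\#Nf_0$ for some $N\le C_g(n+h)$. Adding further copies of $f_0$ gives the same conclusion for every larger $N$. ∎
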